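\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{dfn}[prop]{Definition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{rem}[prop]{Remark}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{exam}[prop]{Example}
\newtheorem{lem}[prop]{Lemma}
\newenvironment{proof}{\noindent{\em Proof.} }{\hfill$\Box$\medskip}

\def\A{{\bf A}}
\def\C{{\bf C}}
\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\P{{\bf P}}
\def\N{{\cal N}}
\def\e{\varepsilon}
\def\p{\varphi}
\def\la{\langle}
\def\ra{\rangle}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}

\title{The error term in Manin's conjecture\\ for toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count rational points of bounded anticanonical height, with an explicit
power saving, on every smooth projective toric variety over a number field,
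split or not. Under the generalized Riemann hypothesis we determine, for each
such variety, the best exponent in the mean square of the error term that is
valid for all piecewise linear toric metrics. It is a rational number given by
a formula in terms of the fan.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $K$ be a number field of degree $D$, $T$ an algebraic torus of dimension
$d\geq 1$ over $K$, and $\P_\Sigma$ a smooth projective equivariant
compactification of $T$, with fan $\Sigma$ and Picard rank $k$. An adelic
metric on the anticanonical line bundle gives a height $H$, a counting function
and a {\em height zeta-function}
$$
\N_H(B)={\rm Card}\{x\in T(K): H(x)\leq B\},\qquad
Z(s)=\sum_{x\in T(K)}H(x)^{-s}.
$$
For their canonical metric, Batyrev and Tschinkel \cite{BT95,BT98} proved the
conjecture of Manin \cite{FMT} in the following form:

\medskip
{\em One has $\N_H(B)=cB(\log B)^{k-1}(1+o(1))$, where $c$ is the constant of
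Peyre {\rm\cite{peyre}} multiplied by the order of
${\rm Br}(\P_\Sigma)/{\rm Br}(K)$.}
\medskip

For split tori over $\Q$, Salberger \cite{salberger} saved a power of $\log B$
in this formula, and de la Bret\`eche \cite{breteche} saved a power of $B$
after including terms of lower order. Chambert-Loir and Tschinkel \cite{CLT}
obtained a power saving over number fields, with an unspecified exponent. Other
metrics and equidistribution are treated in
\cite{essouabri,huang,santens,TTT}. Sharper information is available for
particular varieties, such as projective spaces \cite{schanuel} and the cubic
surface $x_1x_2x_3=x_0^3$ \cite{BS}. We know of no earlier formula for the true
size of the error term on a general toric variety.

In this paper we give such a formula. Let $e_1,\dots,e_r$ represent the Galois
orbits of primitive generators of the rays of $\Sigma$. Let $d_j$ be the degree
over $\Q$ of the field of definition of $e_j$, and $\bar e_j$ the linear form
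induced by $e_j$ on the $K$-rational characters of $T$. A {\em relation}
$R=(I,J)$ is an equality
$$
\sum_{j\in J}d_j\bar e_j+\sum_{i\in I}\lambda_i\bar e_i=0,\qquad \lambda_i>0,
$$
in which $I$ and $J$ are disjoint, $J\neq\emptyset$, and the forms $\bar e_i$
$(i\in I)$ are linearly independent. Put $d_R=\sum_{j\in J}d_j$,
$l_R=d_R+\sum_{i\in I}\lambda_i$, and
\begin{equation}\label{invariants}
\kappa=\max_R\frac{l_R}{d_R},\qquad \Lambda=\max_R l_R,\qquad
\delta=\min_R\frac{d_R+1}{2l_R}.
\end{equation}

We consider two classes of heights (Definition \ref{heights}). The {\em
admissible} heights include all Weil heights and all heights given by smooth
adelic metrics. An admissible height is {\em polyhedral} if its archimedean
components are toric and piecewise linear. The canonical height is polyhedral.
We fix a Galois splitting field $E/K$ of $T$. By GRH we mean the Riemann
hypothesis for the Hecke $L$-functions of the fields between $K$ and $E$.

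We start from the Poisson formula and the local Fourier transforms of
\cite{BT95,BT98}. In place of iterated residues, we split the integrand by a
bounded holomorphic partition of unity and give each piece its own contour. The
best contours solve a linear program whose vertices are the relations. For the
lower bound, a category argument allows us to average $Z(s)$ over a family of
metrics, and in this average the residue attached to one extremal relation
dominates.

Section 1 contains the linear programming. In section 2 we estimate the Fourier
transforms of heights, and in section 3 we continue $Z(s)$ analytically.
Section 4 prepares the lower bound. In section 5 we prove the main theorem:

\medskip
{\em For every admissible height $H$ there is a polynomial $P_H$ of degree
$k-1$ such that $\Delta_H(B)=\N_H(B)-BP_H(\log B)$ has the following
properties.

$1.$ One has $\Delta_H(B)\ll B^{1-\delta_0+\e}$, where
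$$
\delta_0=\frac{2}{4\kappa+\Lambda}\ \mbox{ if $H$ is polyhedral},\qquad
\delta_0=\frac{2}{(4+2Dd)\kappa+\Lambda}\ \mbox{ in general}.
$$

$2.$ Assume GRH. Then for every polyhedral $H$
$$
\Delta_H(B)\ll B^{1-\frac1{2\kappa}+\e},\qquad
\Big(\frac1B\int_1^B\Delta_H(u)^2\,du\Big)^{1/2}\ll B^{1-\delta+\e}.
$$

$3.$ Assume either that $E/\Q$ is abelian or that GRH holds. Then $\delta$ is
optimal: there are polyhedral heights, given by continuous adelic metrics
arbitrarily close to the canonical one, for which the last estimate fails when
$\delta$ is replaced by any larger number.

$4.$ Without any hypothesis, there is a polyhedral height with
$\Delta_H(B)=\Omega\big(B^{1-1/\kappa}(\log B)^{-d}\big)$.}
\medskip

Parts 2 and 3 determine, under GRH, the mean square exponent of every toric
variety over every number field. Since
$$
\frac1{2\kappa}<\delta\leq\Big(1+\frac1D\Big)\frac1{2\kappa},
$$
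the pointwise saving in part 2 is optimal up to the factor $1+1/D$. Some
hypothesis in part 2 is unavoidable: the mean square estimate for
one-dimensional tori over $\Q$ already implies the Riemann hypothesis (Remark
\ref{necessary}).

We do not prove the pointwise bound $\Delta_H(B)\ll B^{1-\delta+\e}$. For
$\P^1\times\P^1$ over $\Q$ it would solve the Dirichlet divisor problem. Also,
the optimality refers to the class of polyhedral heights. An individual height,
including the canonical one, may have a smaller error term.

\section{Tori, fans and relations}

We write $s=\sigma+it$ and $y_+=\max(y,0)$. Implied constants may depend on
$T$, $\Sigma$, $H$ and on the arbitrarily small number $\e>0$.

Let $G={\rm Gal}(E/K)$, let $M$ be the character lattice of $T_E$ and $N$ its
dual. The fan $\Sigma$ in $N_\R$ is complete, regular and $G$-invariant. We
identify rays with their primitive generators. Let $\p$ be the function on
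$N_\R$ which is linear on each cone and equal to $1$ on these generators. Let
$K_j$ be the fixed field of the stabilizer of $e_j$ and $n_j=[K_j:K]$, so that
$d_j=Dn_j$. Put $V=M_\R^G$. Then $\bar e_j\in V^*$ depends only on the orbit of
$e_j$, and restriction identifies $N_\R^G$ with $V^*$. For $s\in\C$ and
$m\in V_\C$ we set
$$
s_j=s+\la m,e_j\ra,\qquad \sigma_j=\Re s_j\qquad (j=1,\dots,r).
$$

The vectors $b\in\R^r_{\geq0}$ with $\sum b_j\bar e_j=0$ form a rational
polyhedral cone. It is non-zero because $\Sigma$ is complete. We write
$|b|=\sum b_j$.

\begin{dfn}{\rm
A {\em circuit} is a non-zero vector of this cone with minimal support. A
subset of $\{1,\dots,r\}$ is {\em acyclic} if it does not contain the support
of a circuit.}
\end{dfn}

The circuits generate the cone. A circuit scaled so that $b_j=d_j$ is a
relation with $J=\{j\}$. So the set of relations is finite and non-empty, and
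the numbers (\ref{invariants}) are positive and rational.

\begin{lem}\label{kappa}
The maximum $\kappa$ is attained by a relation with ${\rm Card}\,J=1$. One has
$1/(2\kappa)<\delta\leq(1+1/D)/(2\kappa)$ and $\delta<1$.
\end{lem}

\begin{proof}
Let $\kappa_1$ be the maximum over relations with ${\rm Card}\,J=1$. Write an
arbitrary relation $(I,J)$ as a sum of circuits $b$. The support of each $b$
meets $J$, so $|b|\leq\kappa_1\sum_{j\in J}b_j$. Summing, we get
$l_R\leq\kappa_1d_R$. The two bounds for $\delta$ follow from $d_R\geq D$.
Finally, if $d_R=1$, then $I\neq\emptyset$ and $l_R>1$. Hence $2l_R>d_R+1$ for
all $R$.
\end{proof}

Consider the convex piecewise linear function
$$
\mu(\nu)=\max_R\,(\nu l_R-d_R/2)_+\qquad(\nu>0).
$$
It vanishes for $\nu\leq1/(2\kappa)$, it is less than $1/2$ for $\nu<\delta$,
and $\mu(\delta)=1/2$. We obtain the contours of integration from duality in
linear programming, which was used for another purpose in the toric hyperbola
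method of \cite{PS}.

\begin{prop}\label{LP}
Let $I$ be acyclic, $\nu>0$ and $s=1-\nu$.

{\rm (i)} There is $m\in V$ with $\sigma_i\geq1$ for $i\in I$ and
$\sum_jd_j(\frac12-\sigma_j)_+\leq\mu(\nu)$.

{\rm (ii)} If $\nu=1/(2\kappa)$, there is $m\in V$ with $\sigma_i\geq1$ for
$i\in I$, $\sigma_j\geq\frac12$ for all $j$, and
$\sum_jd_j(1-\sigma_j)_+\leq\nu\Lambda$.
\end{prop}

\begin{proof}
(i) The inequalities $\sigma_i\geq1$ are solvable, since $0$ is not in the
convex hull of the $\bar e_i$ $(i\in I)$. By duality, the minimum of
$\sum d_j(\frac12-\sigma_j)_+$ under these constraints is the maximum of
$\nu(|w|+|\lambda|)-|w|/2$ on the polyhedron
$$
0\leq w_j\leq d_j,\qquad\lambda_i\geq0\ \ (i\in I),\qquad
\sum_jw_j\bar e_j+\sum_{i\in I}\lambda_i\bar e_i=0 .
$$
The maximum is attained at a vertex. Let $I'$ be the set of indices of the
variables which are not at an endpoint of their range. At a vertex the forms
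$\bar e_i$ $(i\in I')$ are independent. Let $J'=\{j\notin I':w_j=d_j\}$. Unless
the vertex is $0$, the displayed equation is a relation $R=(I',J')$ with
$l_R=|w|+|\lambda|$ and $d_R\leq|w|$. So the maximum is at most $\mu(\nu)$.

(ii) The constraints $\sigma_i\geq1$, $\sigma_j\geq\frac12$ are solvable by
(i). The dual of the problem of minimizing $\sum d_j(1-\sigma_j)_+$ has
additional variables $w_j'\geq0$, which contribute $\sum w'_j\bar e_j$ to the
equation. Its objective is $\nu(|w|+|w'|+|\lambda|)-|w'|/2$. As before, a
non-zero vertex gives a relation with $l_R=|w|+|w'|+|\lambda|$.
\end{proof}

\begin{prop}\label{extremal}
There are a relation $R=(I,J)$ with $\delta l_R-d_R/2=1/2$ and a vector
$m_0\in V$ such that the numbers $c_j=1-\la m_0,e_j\ra$ satisfy
$$
c_i=0\ \ (i\in I),\qquad \delta c_j>\tfrac12\ \ (j\in J),\qquad
\delta c_j\leq\tfrac12\ \ (j\notin J),\qquad\sum_{j\in J}d_jc_j=l_R .
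$$
\end{prop}

\begin{proof}
Choose $R$ with $\mu(\nu)=\nu l_R-d_R/2$ on an interval $[\nu_1,\delta]$,
$0<\nu_1<\delta$. For $\nu$ in this interval let $m(\nu)$ be given by
\ref{LP}(i) for the set $I$. Then
$$
\mu(\nu)\geq\sum_jd_j(\tfrac12-\sigma_j)_+\geq
\sum_{j\in J}d_j(\tfrac12-\sigma_j)+\sum_{i\in I}\lambda_i(1-\sigma_i)=\mu(\nu).
$$
Therefore $\sigma_i=1$ on $I$, $\sigma_j\leq\frac12$ on $J$, and
$\sigma_j\geq\frac12$ outside $J$. The vector $m_0=m(\delta)/\delta$ thus has
the first and third properties. Evaluating the relation at $m_0$ gives the
fourth.

Let $j\in J$. Then $\bar e_j$ lies in the span of the $\bar e_i$ $(i\in I)$,
for otherwise moving $j$ from $J$ to $I$ would give a relation with the same
$l_R$ and smaller $d_R$. Hence $\la m(\nu_1),e_j\ra=\nu_1\la m_0,e_j\ra$, and
$\sigma_j\leq\frac12$ at $\nu=\nu_1$ means $\nu_1c_j\geq\frac12$.
\end{proof}

\begin{exam}{\rm
For split $\P^d$ one has $\kappa=d+1$, $\Lambda=D(d+1)$ and
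$\delta=(D+1)/(2D(d+1))$. For $(\P^1)^d$ over $\Q$ one has $\delta=(d+1)/(4d)$,
which corresponds to the mean square exponent $(d-1)/(2d)$ in the Piltz divisor
problem \cite[Ch.~XII, XIII]{titchmarsh}. For the split Del Pezzo surface of
degree $6$ over $\Q$ one has $\kappa=3$, $\Lambda=7$ and $\delta=2/7$; the
extremal $J$ consists of three consecutive rays. If $T$ is anisotropic and
$\Sigma$ has $n$ rays, then $\kappa=1$, $\Lambda=Dn$ and
$\delta=1/2+1/(2Dn)$.}
\end{exam}

\section{Admissible heights and Fourier transforms}

For a place $v$ of $K$ let $G_v\subset G$ be a decomposition group and
$T({\cal O}_v)$ the maximal compact subgroup of $T(K_v)$. For $x\in T(K_v)$
define $\bar x\in N_\R^{G_v}$ by $\la m,\bar x\ra=-\log|m(x)|_v$ $(m\in M)$,
where $|\cdot|_v$ extends the normalized absolute value of $K_v$. This
identifies $T(K_v)/T({\cal O}_v)$ with a group $L_v$, which is $N_\R^{G_v}$ for
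archimedean $v$ and a lattice for finite $v$. If $v$ is finite and unramified
in $E$, with residue field of order $q_v$, then $L_v=(\log q_v)N^{G_v}$. The
canonical height of \cite{BT95} is $H_\Sigma=\prod_vH_{\Sigma,v}$, where
$H_{\Sigma,v}(x)=e^{\p(\bar x)}$.

\begin{dfn}\label{heights}{\rm
A function $H=\prod_vH_v$ on $T(\A_K)$ is an {\em admissible height} if

(i) $H_v\asymp H_{\Sigma,v}$ for all $v$, with equality for almost all $v$;

(ii) for finite $v$, $H_v$ is invariant under an open subgroup of $T(K_v)$;

(iii) for archimedean $v$, $\log H_v$ is Lipschitz with respect to an invariant
Riemannian metric on $T(K_v)$.

\noindent
It is {\em polyhedral} if moreover $H_v(x)=e^{\psi_v(\bar x)}$ for all
archimedean $v$, where $\psi_v$ is continuous, and affine on each of finitely
many polyhedra covering $L_v$.}
\end{dfn}

An adelic metric on the anticanonical bundle defines $H_v$ as the inverse of
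the norm of the $T$-invariant section. If the metric is locally constant at the
finite places and Lipschitz at the archimedean ones, then $H$ is admissible,
because $T(K_v)$ acts analytically on the compact manifold $\P_\Sigma(K_v)$. By
(i) and the theorem of \cite{BT98}, for large $B$,
\begin{equation}\label{order}
\N_H(B)\asymp B(\log B)^{k-1}.
\end{equation}

Fix an admissible $H$. Let $S$ be a finite set containing the archimedean
places, the places ramified in $E$, and those with $H_v\neq H_{\Sigma,v}$. Let
${\bf K}$ be a compact open subgroup of the finite adelic points of $T$ which
fixes $H$ and contains $T({\cal O}_v)$ for $v\notin S$. Put
$$
T_\infty=\prod_{v|\infty}T(K_v),\qquad Y=\bigoplus_{v|\infty}L_v,\qquad
{\cal C}=T(\A_K)/T(K){\bf K}.
$$
The map $T_\infty\to{\cal C}$ has discrete kernel and open image of finite
index \cite{ono}. So ${\cal C}$ is a Lie group of dimension $Dd$ with finitely
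many components. For $\chi$ in the dual group ${\cal C}^*$ let $\|\chi\|$ be
the norm of its differential. The characters whose differentials lie in a ball
of radius $1$ form a set of Haar measure $O(1)$, uniformly in the ball.

For $m\in V_\C$ put $|x|^m=\prod_ve^{-\la m,\bar x_v\ra}$. This quasi-character
is trivial on $T(K)$. We study
$$
\hat H(s,m,\chi)=\int_{T(\A_K)}H(x)^{-s}|x|^m\chi(x)\,dx ,
$$
where $T({\cal O}_v)$ has volume $1$ for finite $v$. We denote by
$\hat H_\infty$, $\hat H_{\rm fin}$ and $\hat H^S$ the products of the local
integrals over the archimedean places, the finite places and the places outside
$S$. If all $\sigma_j\geq c>0$ and $\sigma$ is bounded, then
\begin{equation}\label{decay}
H_v(x)^{-s}e^{-\la m,\bar x\ra}\ll e^{-c\p(\bar x)}.
\end{equation}
Hence each local integral is holomorphic where all $\sigma_j>0$, and bounded
when the real parts stay in a compact subset of this domain.

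For a set $A$ of rays put $e_A=\sum_{e\in A}e$ and $s_A=|A|s+\la m,e_A\ra$, and
let $K_A$ be the fixed field of the stabilizer of $A$. The norm of the
cocharacter $e_A$ is a homomorphism $R_{K_A/K}{\bf G}_m\to T$. It pulls $\chi$
back to a Hecke character $\chi_A$ of $K_A$, which has bounded conductor and
archimedean parameters $O(1+\|\chi\|)$. We write $\chi_j$ for $A=\{e_j\}$. Let
${\cal A}$ be a set of representatives for the $G$-orbits of pairs of rays not
spanning a cone of $\Sigma$. Let ${\cal D}$ be the tube
$$
{\cal D}=\Big\{(s,m):\ \sum_jn_j(\tfrac12-\sigma_j)_+<\tfrac12\Big\}.
$$
In ${\cal D}$ one has $\Re s_A>(|A|-1)/2$ for all $A\neq\emptyset$. In
particular all $\sigma_j>0$. The next statement carries the factorization of
\cite{BT95,BT98} one step further. Here $L^S$ is the $L$-function without the
factors above $S$.

\begin{prop}\label{euler}
If all $\sigma_j>1$, then
$$
\hat H^S(s,m,\chi)={\cal E}(s,m,\chi)\,
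\frac{\prod_{j=1}^rL^S(s_j,\chi_j)}{\prod_{A\in{\cal A}}L^S(s_A,\chi_A)} .
$$
The function ${\cal E}$ is holomorphic on ${\cal D}$. It is bounded, uniformly
in $\chi$, when the real parts stay in a compact subset of ${\cal D}$. If $S$
contains all places of norm below a constant depending only on $\Sigma$, the
same holds for $1/{\cal E}$.
\end{prop}

\begin{proof}
Let $v\notin S$ and view $\chi_v$ as a character of $N^{G_v}$. For a
$G_v$-stable set $A$ of rays put $u_A=\chi_v(e_A)q_v^{-s_A}$. Each element of
$N^{G_v}$ lies in the relative interior of a unique cone. This cone is
$G_v$-stable, and the element is a positive integral combination of the vectors
$e_O$, where $O$ runs over the $G_v$-orbits of its rays. So the local integral
equals
$$
\sum_{A'}\prod_{O\subset A'}\frac{u_O}{1-u_O}=\frac{Q_v}{\prod_O(1-u_O)},
$$
where $A'$ runs over the $G_v$-stable sets spanning a cone, the empty set
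included. Here $Q_v$ is a linear combination of the $u_A$. The coefficient of
$u_A$ is $\sum_{A'\subset A}(-1)^{o(A\setminus A')}$, where $o$ counts
$G_v$-orbits. It vanishes if $A\neq\emptyset$ spans a cone, and it equals $-1$
if $A$ is a pair not spanning a cone. Summing over $G_v$-stable pairs of the
latter kind, we have in ${\cal D}$
$$
Q_v=1-\sum_Au_A+O(q_v^{-1-c}),\qquad u_A\ll q_v^{-1/2-c},
$$
with $c>0$ locally uniform in the real parts and implied constants depending
only on $\Sigma$.

The places of $K_A$ above $v$ correspond to the $G_v$-orbits in the $G$-orbit
of $A$. The residue degree is the length of the orbit, and a uniformizer maps
to the sum of the $e_{A'}$ over the orbit. Hence
$\prod_O(1-u_O)^{-1}=\prod_jL_v(s_j,\chi_j)$, and
$\prod_{A\in{\cal A}}L_v(s_A,\chi_A)=1+\sum_Au_A+O(q_v^{-1-c})$. So ${\cal E}$
is a product of factors $1+O(q_v^{-1-c})$.
\end{proof}

\begin{prop}\label{arch}
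Let $m$ be real, and let $(\sigma,m)$ stay in a compact set on which all
$\sigma_j>0$. Put ${\cal Q}=2+|t|+\|\chi\|$.

{\rm (i)} One has $\int_{{\cal C}^*}|\hat H_\infty(s,m,\chi)|^2d\chi\ll1$.

{\rm (ii)} If $H$ is polyhedral and $0\leq\alpha<1$, then
$$
\int_{{\cal C}^*}|\hat H_\infty(s,m,\chi)|\,{\cal Q}^\alpha d\chi
\ll(2+|t|)^{\alpha+\e}.
$$
\end{prop}

\begin{proof}
(i) By (\ref{decay}), the direct image on ${\cal C}$ of the archimedean
integrand is bounded and integrable, uniformly in $t$. Apply Plancherel's
formula.

(ii) Only characters whose archimedean component factors through $Y$
contribute. For them $\hat H_\infty$ is, up to a constant, the Fourier
transform of $F(y)=\exp(-s\psi(y)-\sum_v\la m,y_v\ra)$ on $Y$, where
$\psi=\sum_v\psi_v$. Decompose $Y$ into polyhedra $P$ on which $\psi$ equals an
affine function $\psi_P$. By (\ref{decay}), a smooth cut-off near $P$ gives
$$
F=\sum_P{\bf 1}_P\,e^{-it\psi_P}f_P
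$$
almost everywhere, with Schwartz functions $f_P$ whose seminorms are uniformly
bounded. Up to a null set, ${\bf 1}_P$ is a finite linear combination of
indicator functions of translated simplicial cones (Brianchon--Gram identity
and triangulation; see \cite{barvinok}). In coordinates adapted to such a cone,
the Fourier transform of a Schwartz function restricted to the cone is
$O(\prod_l(1+|\xi_l|)^{-1})$. This majorant changes by a bounded factor on a
unit ball, and $e^{-it\psi_P}$ translates it by $O(|t|)$. So for $X\geq2+|t|$
$$
\int_{\|\chi\|\leq X}|\hat H_\infty|\,d\chi\ll(\log X)^{\dim Y}.
$$
Since $F$ is continuous, its first distributional derivatives are sums of the
same form, with seminorms $O(1+|t|)$. Therefore
$$
\int_{X\leq\|\chi\|\leq2X}|\hat H_\infty|\,d\chi\ll
\frac{1+|t|}{X}(\log X)^{\dim Y}.
$$
Summation over dyadic $X$ gives (ii).
\end{proof}

\section{Poisson formula and analytic continuation}

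For $\chi\in{\cal C}^*$ let ${\cal P}(\chi)$ be the set of $j$ such that
$\chi_j=|\cdot|^{i\tau_j}$ with $\tau_j\in\R$. For these $j$ the function
$L^S(s_j,\chi_j)$ has a simple pole along
$$
p_j:=s_j+i\tau_j-1=0 .
$$
For the other $j$ it is entire.

For $1/2\leq\vartheta<1$ let RH$(\vartheta)$ be the assertion that the
$L$-functions of unitary Hecke characters of the fields between $K$ and $E$
have no zeros with real part greater than $\vartheta$. Thus GRH is RH$(1/2)$.
We treat three cases at once:

\medskip
(a) $\nu=1/(2\kappa)$ and $\alpha=\Lambda/(4\kappa)$, with no hypothesis;

(b) $\nu=(1-\vartheta)/\kappa$ and $\alpha=0$, under RH$(\vartheta)$;

(c) $0<\nu<\delta$ and $\alpha=\mu(\nu)<1/2$, under GRH.

\begin{lem}\label{finite}
In each case, for every acyclic $I$ there is $m_I\in V$ such that
$\hat H_{\rm fin}(s,m_I,\chi)$ is meromorphic for $\sigma>1-\nu$, the point
$(s,m_I)$ lies in ${\cal D}$ there, and
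$$
\hat H_{\rm fin}(s,m_I,\chi)\prod_{j\in{\cal P}(\chi)\setminus I}\min(1,|p_j|)
\ll{\cal Q}^{\alpha+\e}
$$
uniformly in $\chi$, $t$ and in $\sigma$ in compact subsets of
$(1-\nu,\infty)$.
\end{lem}

\begin{proof}
We use the following standard bounds, in which a factor $\min(1,|p_j|)$ is
understood when there is a pole. Unconditionally,
$L^S(s_j,\chi_j)\ll{\cal Q}^{d_j(1-\sigma_j)_+/2+\e}$ for $\sigma_j>0$
\cite{rademacher}. Under RH$(\vartheta)$, the $L$-functions and their inverses
are $O({\cal Q}^\e)$ to the right of any abscissa greater than $\vartheta$, by
Littlewood's argument (\cite[\S14.2]{titchmarsh}, \cite[\S5.7]{IK}). Under GRH
the functional equation then gives
$L^S(s_j,\chi_j)\ll{\cal Q}^{d_j(1/2-\sigma_j)_++\e}$ for $\sigma_j>0$.

In case (a) take $m_I$ from \ref{LP}(ii). In case (b) multiply that vector by
$2(1-\vartheta)$; at $\sigma=1-\nu$ this gives $\sigma_i\geq1$ on $I$ and
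$\sigma_j\geq\vartheta$ for all $j$. In case (c) take $m_I$ from \ref{LP}(i).
For $\sigma>1-\nu$ we are then in ${\cal D}$, and $\sigma_i>1$ for $i\in I$.
For $A\in{\cal A}$ we have $\Re s_A>1$ in cases (a), (b), and $\Re s_A>1/2$ in
case (c). The lemma follows from (\ref{decay}) and \ref{euler}.
\end{proof}

The next lemma separates the poles. It plays the role of the partial fraction
decompositions in the theory of Jeffrey--Kirwan residues \cite{BV}. We use
exponentials instead of linear forms in order to have bounded coefficients.

\begin{lem}\label{partition}
For $1\leq h\leq2$ there is an identity
$$
(1-e^{-h(s-1)})^r=\sum_{I\ {\rm acyclic}}g_I(s,m,\chi),
$$
where $g_I$ is entire in $(s,m)$, satisfies
$g_I(s,m+im',\chi)=g_I(s,m,\chi|\cdot|^{im'})$ for $m'\in V$, and
$$
g_I(s,m,\chi)\ll\prod_{j\in{\cal P}(\chi)\setminus I}\min(1,|p_j|)
$$
uniformly in $h$ and $\chi$, when the real parts of $s$ and $m$ are bounded.
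\end{lem}

\begin{proof}
Let $b$ be a circuit with support in ${\cal P}(\chi)$. Scale it so that all
$b_j/n_j$ are integers. Let $\tilde e_j\in N^G$ be the sum of the orbit of
$e_j$. Then $\sum(b_j/n_j)\tilde e_j=0$. The character $\chi\circ\tilde e_j$ is
the restriction of $\chi_j$ to $\A_K^*$, that is $|\cdot|^{in_j\tau_j}$. Hence
$\sum b_j\tau_j=0$. Rescaling to $|b|=1$, we get $\sum b_jp_j=s-1$, and so
\begin{equation}\label{telescope}
1-e^{-h(s-1)}=\sum_j(1-e^{-hb_jp_j})\prod_{i<j}e^{-hb_ip_i},
\end{equation}
with $i,j$ in the support of $b$.

Now expand the $r$ factors of $(1-e^{-h(s-1)})^r$ one at a time. Each term
carries a set $I$, which initially is ${\cal P}(\chi)$. If $I$ is not acyclic,
apply (\ref{telescope}) to an unused factor, with a circuit supported in $I$,
and attach $I\setminus\{j\}$ to the $j$-th summand. After at most $r$ steps all
sets are acyclic. We make the choices depend only on the sets, and let $g_I$ be
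the sum of the terms carrying $I$. Each such term contains a factor
$1-e^{-hb_jp_j}$ for every $j\in{\cal P}(\chi)\setminus I$, and its other
factors are bounded.
\end{proof}

For $U\geq2$ let $\eta_U$ be a smooth probability density on $T_\infty$
supported within distance $O(1/U)$ of the identity, obtained by rescaling a
fixed function on the Lie algebra. For bounded $m$ and every $n$,
\begin{equation}\label{mollifier}
\hat\eta_U(m,\chi):=\int\eta_U(a)|a|^{-m}\chi(a)^{-1}da\ll_n(1+\|\chi\|/U)^{-n}.
\end{equation}
Put $Z_U(s)=\int\eta_U(a)\sum_{x\in T(K)}H(ax)^{-s}da$. Let $\gamma=0$ if $H$
is polyhedral, and $\gamma=Dd/2$ otherwise.

\begin{theo}\label{continuation}
In cases {\rm(a)} and {\rm(b)}, $(s-1)^rZ_U(s)$ is holomorphic for
$\sigma>1-\nu$, and
$$
Z_U(s)\ll U^\gamma(U+|t|)^{\alpha+\e}.
$$
In case {\rm(c)}, if $H$ is polyhedral, $(s-1)^rZ(s)$ is holomorphic for
$\sigma>1-\nu$, and $Z(s)\ll(2+|t|)^{\alpha+\e}$. Both bounds are uniform for
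$|s-1|\geq\e$ and $\sigma$ in compact subsets of $(1-\nu,\infty)$.
\end{theo}

\begin{proof}
Under the hypotheses of \ref{arch} we have
\begin{equation}\label{total}
\int_{{\cal C}^*}|\hat\eta_U\hat H_\infty|\,{\cal Q}^{\alpha+\e}d\chi\ll
U^\gamma(U+|t|)^{\alpha+2\e}.
\end{equation}
For polyhedral $H$ this follows from (\ref{mollifier}) and \ref{arch}(ii) with
exponent $0$. In general it follows from (\ref{mollifier}), \ref{arch}(i) and
the Cauchy--Schwarz inequality.

Let $\sigma>1$. The function $H^{-s}$ is integrable, and $H(ax)\asymp H(x)$ for
$a$ in a compact set. So the sum over $T(K)$ of the translates of
$\int\eta_U(a)H(ax)^{-s}da$ is a continuous integrable function on ${\cal C}$.
Its Fourier transform is integrable by (\ref{total}). With a suitable
normalization of $d\chi$, Fourier inversion and \ref{partition} give
\begin{equation}\label{poisson}
(1-e^{-h(s-1)})^rZ_U(s)=\sum_I\int_{{\cal C}^*}
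g_I(s,m,\chi)\,\hat\eta_U(m,\chi)\,\hat H(s,m,\chi)\,d\chi
\end{equation}
at $m=0$. Each integral is holomorphic in $m$ on the convex tube where all
$\sigma_j>1$. It is invariant under translation by $iV$, hence independent of
$m$. For large $\sigma$ we may therefore put $m=m_I$ in the $I$-th integral.

By \ref{finite}, \ref{partition} and (\ref{total}), the right side of
(\ref{poisson}) is now holomorphic for $\sigma>1-\nu$ and satisfies the
required bound, uniformly in $h$. If $|s-1|\geq\e$, there is $h\in[1,2]$ with
$|1-e^{-h(s-1)}|\gg1$. This proves the first assertion. In case (c) omit
$\eta_U$ and use \ref{arch}(ii) in place of (\ref{total}).
\end{proof}

\section{Auxiliary statements for the lower bound}

Throughout this section we assume that every field $F$ between $K$ and $E$ has
the following property:

\medskip
(Z) {\em For each $\beta>1/2$ there is $c>0$ such that $\zeta_F$ has
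$O(U^{1-c})$ zeros $w$ with $\Re w\geq\beta$, $|\Im w|\leq U$.}
\medskip

\noindent
This is clear under GRH. If $E/\Q$ is abelian, then $\zeta_F$ is a product of
Dirichlet $L$-functions, and (Z) holds with any $c<1-3(1-\beta)/(2-\beta)$ for
$\beta<1$ \cite[Theorem 12.1]{montgomery}.

\begin{lem}\label{typical}
Let $1/2<\beta<1$ and $\e>0$. There are $a,C>0$ such that for large $U$, and
for all $\tau\in[U,2U]$ outside a set of measure $\e U$,
$$
|\zeta_F(w)|^{\pm1}\leq C(1+|\Im w-\tau|)\qquad
(\Re w\geq\beta,\ |\Im w-\tau|\leq U^a).
$$
\end{lem}

\begin{proof}
Fix $1/2<\beta_1<\beta_2<\beta_3<\beta$. Let $c<1$ be given by (Z) for
$\beta_1$, and put $a=c/2$. Call $u\in[U/2,3U]$ {\em regular} if no zero with
real part $\geq\beta_1$ has ordinate within $2U^a$ of $u$. For such $u$,
Littlewood's argument \cite[\S14.2]{titchmarsh} gives
$\zeta_F(w)^{\pm1}\ll U^{o(1)}$ for $\Re w\geq\beta_2$, $|\Im w-u|\leq U^a$.
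Write $\zeta_F(w)^{\pm1}=\sum b_nn^{-w}$, so that $b_n\ll n^{o(1)}$. We have
$$
\sum_nb_nn^{-w}e^{-n/U}=\frac1{2\pi i}\int_{\Re z=2}
\zeta_F(w+z)^{\pm1}\Gamma(z)U^zdz .
$$
Let $\Im w=u$ be regular and $\beta_3\leq\Re w\leq3$. Moving the part
$|\Im z|\leq U^a$ of the contour to $\Re z=\beta_2-\beta_3$, we see that the
sum is $\zeta_F(w)^{\pm1}+O(1)$. Put
$$
f(u)=\int_{\beta_3}^3\big(|\zeta_F(\sigma+iu)|^2+|\zeta_F(\sigma+iu)|^{-2}\big)
d\sigma
$$
for regular $u$, and $f(u)=0$ otherwise. The mean value theorem for Dirichlet
polynomials \cite[Theorem 9.1]{IK} gives $\int f(u)du\ll U$. By Markov's
inequality, $\int f(u)(1+|u-\tau|)^{-2}du\ll1$ for $\tau$ outside a set of
measure $\e U/2$. We also discard all $\tau$ within $4U^a$ of the ordinate of a
zero with real part $\geq\beta_1$; they have measure $O(U^{1-a})$. For the
remaining $\tau$ and $\Re w\leq2$, the assertion follows from the
subharmonicity of $|\zeta_F|^{\pm2}$ on the disc of radius $\beta-\beta_3$
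about $w$. For $\Re w\geq2$ it is trivial.
\end{proof}

\begin{dfn}{\rm
Let $\delta<\delta'<1$. A holomorphic function $W$ on $\sigma>1$ is {\em
$\delta'$-small} if it continues holomorphically to $\sigma>1-\delta'$, $t>0$,
and

(i) $W(s)\ll t$ for $1-\delta\leq\sigma\leq2$, $t\geq1$;

(ii) $\int_U^{2U}|W(1-\nu+it)|^2dt\ll_\nu U^{1+\delta/\delta'}$ for $U\geq1$
and each $0<\nu<\delta$.}
\end{dfn}

\begin{lem}\label{small}
Suppose that $H\geq C^{-1}H_\Sigma$, and that for some polynomial $P$ of degree
$<k$ with coefficients bounded by $C$
\begin{equation}\label{hyp}
\int_1^B\big(\N_H(u)-uP(\log u)\big)^2du\leq CB^{3-2\delta'}\qquad(B\geq1).
\end{equation}
Then $Z$ is $\delta'$-small, with constants depending on $H$ only through $C$.
\end{lem}

\begin{proof}
Put $\Delta(u)=\N_H(u)-uP(\log u)$. For $X\geq1$, partial summation gives
\begin{align*}
Z(s)={}&\sum_{H(x)\leq X}H(x)^{-s}-\N_H(X)X^{-s}\\
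&+s\int_X^\infty P(\log u)u^{-s}du+s\int_X^\infty\Delta(u)u^{-s-1}du .
\end{align*}
The third term continues to $s\neq1$, and the fourth converges absolutely for
$\sigma>1-\delta'$. Taking $X=1$, we get the continuation and (i). For
$\sigma=1-\nu$ and $t\geq1$, the first three terms are $O(X^\delta)$ by
(\ref{order}). By Plancherel's formula, the square of the fourth has integral
$$
\ll U^2\int_X^\infty\Delta(u)^2u^{2\nu-3}du\ll U^2X^{2\delta-2\delta'}
$$
over $[U,2U]$. Take $X=U^{1/(2\delta')}$.
\end{proof}

For $m\in V$ and $\rho,\omega>0$ consider the function on $N_\R$
\begin{equation}\label{psi}
\p+\max\big(-f,\min(f,m-\p)\big),\qquad f=(\rho-\omega\p)_+ .
\end{equation}
It is continuous and piecewise affine. It equals $m$ near $0$, equals $\p$
outside a compact set, and differs from $\p$ by at most $\rho$.

Fix $R=(I,J)$, $m_0$ and $c_j$ as in \ref{extremal}. For archimedean $v$ let
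$\psi_v$ be the restriction to $L_v$ of (\ref{psi}) with $m=m_0$. Each affine
piece of $\psi_v$ is $m_0$, a piece of $\p$, or a piece of
$(1\mp\omega)\p\pm\rho$. So by avoiding finitely many values of $\omega$ we can
ensure that
\begin{equation}\label{generic}
\mbox{$\psi_v-m_0$ vanishes on every open subset of $L_v$ on which it is constant.}
\end{equation}
Let $\hat H_\infty$ be formed with these $\psi_v$, and let $S$ be large enough
for the last assertion of \ref{euler}. For $g\in C_c^\infty(V^*)$ put
$\hat g(\xi)=\int g(u)e^{\la\xi,u\ra}du$, and for $\sigma>1$
\begin{equation}\label{W}
W_g(s)=\int\hat g(\xi)\,(\hat H_\infty\hat H^S)\big(s,\xi-(s-1)m_0,1\big)\,d\xi .
\end{equation}
With $\xi_j=\la\xi,e_j\ra$, the variables of the integrand are
$$
s_j=1+c_j(s-1)+\xi_j .
$$
The integral is taken over any translate of $iV$ on which all $\sigma_j>1$, for
example over $\Re\xi=(\sigma-1)m_0$. The following is the main step of the
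lower bound.

\begin{theo}\label{large}
For every $\delta'\in(\delta,1)$ there is $g$ such that $W_g$ is not
$\delta'$-small.
\end{theo}

\begin{proof}
Choose $\nu<\delta$ so close to $\delta$ that $\nu c_j>1/2$ for $j\in J$ and
that
$$
\mu_0:=\nu l_R-d_R/2=\sum_{j\in J}d_j(\nu c_j-\tfrac12)
$$
satisfies $\delta/\delta'<2\mu_0<1$. Note that $\nu c_j<1/2$ for $j\notin J$.
Complete the $\xi_i$ $(i\in I)$ to a system of real linear coordinates on $V$
by $\xi'=(\xi_1',\dots,\xi_p')$, and let $|\cdot|$ be the maximum norm in these
coordinates. For $A\in{\cal A}$ we have $s_A=2+c_A(s-1)+\la\xi,e_A\ra$ with a
real constant $c_A$.

\smallskip
{\em Step 1. The integrand at a typical ordinate.} Let $U$ be large,
$t_0\in[U,2U]$ and $s_0=1-\nu+it_0$. Consider the sets
\begin{align*}
{\cal B}&=\{s:\ 1-\nu-2\e\leq\sigma\leq1+2\e,\ |t-t_0|\leq1\},\\
{\cal B}'&=\{\xi:\ |\Re\xi|\leq2\e(1+|m_0|),\ |\Im\xi|\leq2U^a\}.
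\end{align*}
The segment $\xi=0$, $1-\nu\leq s\leq1$ lies in ${\cal D}$, because
$\mu_0<1/2$. Fix $\e$ so small that $\nu+2\e<\delta$ and that on
${\cal B}\times{\cal B}'$ the following hold: the real parts stay in a compact
subset of ${\cal D}$; $\Re s_A\geq3/2$ if $c_A=0$; and for $\sigma=1-\nu$ no
$\sigma_j$ equals $1/2$.

Apply \ref{typical}, with $\beta$ close to $1/2$, to $K_j$ and $\tau=|c_j|t_0$
for all $c_j\neq0$, and to $K_A$ and $\tau=|c_A|t_0$ for all $c_A\neq0$. We
obtain a set of $t_0$ of measure at least $U/2$ on which all the conclusions
hold. Let $t_0$ be in this set, and fix $a>0$ smaller than the exponents given
by the lemma. By \ref{euler}, the function
$$
\Xi(s,\xi)=(\hat H_\infty\hat H^S)\big(s,\xi-(s-1)m_0,1\big)
\prod_{j:\,c_j=0}\xi_j
$$
is holomorphic and $O(U^{C_1})$ on ${\cal B}\times{\cal B}'$, for some constant
$C_1$. Indeed, $|\Im s_j|\asymp U$ if $c_j\neq0$, and \ref{typical} controls
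the denominators. Define $\Psi$ on ${\cal B}'$ by
$$
\Xi(s_0,\xi)=U^{\mu_0+\sum_{i\in I}\lambda_i\xi_i}\,\Psi(\xi).
$$
We claim that, with a constant $C_2$ independent of $U$ and $t_0$,
\begin{equation}\label{Psi}
|\Psi(\xi)|\leq C_2(1+|\xi|)^{C_2},\qquad|\Psi(0)|\geq1/C_2 .
\end{equation}

For $j\in J$ we have $\sigma_j<1/2$. The functional equation and Stirling's
formula give
$$
|\zeta_{K_j}(s_j)|\asymp U^{d_j(1/2-\sigma_j)}|\zeta_{K_j}(1-s_j)| ,
$$
and the relation $R$ gives
$\sum_{j\in J}d_j(\frac12-\sigma_j)=\mu_0+\sum_{i\in I}\lambda_i\Re\xi_i$.
After this substitution, every zeta-function with $c_j\neq0$ or $c_A\neq0$ is
evaluated to the right of $\beta$. By \ref{typical}, it and its inverse are
$O(1+|\xi|)$. The zeta-functions with $c_A=0$, the Euler factors above $S$ and
the function ${\cal E}$ are bounded above and below. For $c_j=0$, the entire
function $\xi_j\zeta_{K_j}(1+\xi_j)$ has polynomial growth in vertical strips
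and does not vanish at $0$. Finally, $\hat H_\infty$ is bounded, and at $\xi=0$
its factor at $v$ is a positive multiple of
$$
\int_{L_v}e^{-s_0(\psi_v(y)-\la m_0,y\ra)}e^{-\la m_0,y\ra}dy .
$$
By (\ref{generic}) and the Riemann--Lebesgue lemma, as $t_0\to\infty$ this
tends to the integral of $e^{-\la m_0,y\ra}$ over $\{\psi_v=m_0\}$, which is
positive. This proves (\ref{Psi}).

\smallskip
{\em Step 2. Truncation.} Fix a non-negative $g_0\in C_c^\infty(V^*)$ with
$g_0(0)>0$. For a constant $X\geq1$ to be chosen, define
$g\in C_c^\infty(V^*)$ by
$$
\hat g(\xi)=\hat g_0(X\xi)\prod_{j\notin I,\ c_j=0}\xi_j .
$$
Suppose that $W_g$ is $\delta'$-small. Put
$$
W^*(s)=\int_{\Re\xi=\e m_0,\ |\Im\xi|\leq U^a}
\hat g_0(X\xi)\,\Xi(s,\xi)\,\frac{d\xi}{\prod_{i\in I}\xi_i}.
$$
On this contour $\Re\xi_i=\e$ for $i\in I$. So $W_g-W^*$ is holomorphic and
$O(U^{C_1+1})$ on ${\cal B}$. For $s$ in a disc of fixed small radius about
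$1+\e+it_0$, all $\sigma_j$ exceed $1+\e/2$ on the contour. On this disc
$W_g-W^*$ is the tail of the integral (\ref{W}), hence $O_n(U^{-n})$ for every
$n$. The position of the disc and of $s_0$ inside ${\cal B}$ does not depend on
$U$. By the two-constants theorem,
$$
W_g(s_0)=W^*(s_0)+O(U^{-1}).
$$

\smallskip
{\em Step 3. The dominant residue.} In $W^*(s_0)$, move $\xi'$ to real part
$0$, and then each $\xi_i$ $(i\in I)$ to real part $-\e$. The horizontal
segments contribute $O(U^{-1})$, by the rapid decay of $\hat g_0$. In each of
the other terms, every $\xi_i$ is either $0$ or has real part $-\e$. Since all
$\lambda_i>0$, (\ref{Psi}) shows that these terms are $o(U^{\mu_0})$, except
for the one in which all residues are taken. Up to a non-zero constant, this
term is
$$
U^{\mu_0}\int_{y\in\R^p,\ |y|\leq U^a}\hat g_0(0,iXy)\Psi(0,iy)\,dy .
$$
By (\ref{Psi}) and Cauchy's estimate,
$\Psi(0,iy)-\Psi(0)\ll|y|(1+|y|)^{C_2}$. So the last integral equals
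$$
X^{-p}\Big(\Psi(0)\int_{\R^p}\hat g_0(0,iy)\,dy+O(1/X)\Big)+o(1)
\qquad(U\to\infty),
$$
where the constant in $O(1/X)$ is independent of $X$, $U$ and $t_0$. By Fourier
inversion, $\int\hat g_0(0,iy)dy$ is a positive multiple of the integral of
$g_0$ over the span of the $\bar e_i$ $(i\in I)$, so it is positive. Now fix
$X$ large. Then $|W_g(s_0)|\gg U^{\mu_0}$ for a set of $t_0\in[U,2U]$ of
measure at least $U/2$. Since $2\mu_0>\delta/\delta'$, this contradicts
$\delta'$-smallness.
\end{proof}

\section{Main theorem}

The first theorem contains part 1 of the main theorem and the pointwise bound
of part 2.

\begin{theo}\label{pointwise}
For every admissible $H$ there is a polynomial $P_H$ of degree $k-1$ such that
$$
\N_H(B)=BP_H(\log B)+O(B^{1-\delta_0+\e}),
$$
with $\delta_0=2/((4+2Dd)\kappa+\Lambda)$. If $H$ is polyhedral, one can take
$\delta_0=2/(4\kappa+\Lambda)$, and under {\rm RH}$(\vartheta)$ also
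$\delta_0=(1-\vartheta)/\kappa$.
\end{theo}

\begin{proof}
Each of these numbers equals $\nu/(1+\alpha+\gamma)$ in case (a) or (b). Let
$\omega$ be a smooth probability density on $\R$ with compact support, and put
$$
\N_U(B)=\iint\eta_U(a)\,\omega(u)\,
{\rm Card}\{x\in T(K):H(ax)\leq Be^{u/U}\}\,da\,du .
$$
By \ref{heights}(iii) and (\ref{order}), there is $c>0$ such that for
$B,U\geq2$
\begin{equation}\label{sandwich}
\N_U(Be^{-c/U})\leq\N_H(B)\leq\N_U(Be^{c/U}),\qquad
\N_U(B)\ll B(\log B)^{k-1}.
\end{equation}
Mellin inversion gives
$$
\N_U(B)=\frac1{2\pi i}\int_{\sigma=2}Z_U(s)
\Big(\int\omega(u)e^{us/U}du\Big)B^s\frac{ds}s ,
$$
and the inner integral is $O_n((1+|t|/U)^{-n})$ in vertical strips. We move the
contour to $\sigma=1-\nu+\e$. By \ref{continuation}, there is a polynomial
$P_U$ with
$$
\N_U(B)=BP_U(\log B)+O(B^{1-\nu+\e}U^{\alpha+\gamma+\e}).
$$
The error is $O(B/U)$ if $\log B\geq c_1\log U$, with $c_1$ a large constant.
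So $P_U(y)\ll y^{k-1}$ for $y\geq c_1\log U$. Hence $\deg P_U\leq k-1$, and by
interpolation the coefficient of $y^i$ is $O((\log U)^{k-1-i})$. Now
(\ref{sandwich}) gives, for all $B,U\geq2$,
\begin{equation}\label{twoerrors}
\N_H(B)=BP_U(\log B)+O\big(BU^{-1}(\log BU)^{k-1}
+B^{1-\nu+\e}U^{\alpha+\gamma+\e}\big).
\end{equation}
Compare (\ref{twoerrors}) for $U$ and $2U$ in the range
$c_1\log U\leq\log B\leq2c_1\log U$. It follows that the coefficients of
$P_U-P_{2U}$ are $O(U^{-1}(\log U)^{k-1})$. So along the powers of $2$ the
polynomials $P_U$ converge at this rate to a polynomial $P_H$. It remains to
take for $U$ a power of $2$ of size $B^{\nu/(1+\alpha+\gamma)}$. The degree of
$P_H$ is $k-1$ by (\ref{order}).
\end{proof}

The leading coefficient of $P_H$ is therefore the constant found in \cite{BT98}
for the canonical metric, and in \cite{santens,TTT} for general adelic metrics.

\begin{theo}\label{meansquare}
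Assume GRH and let $H$ be polyhedral. Then
$$
\int_1^B\Delta_H(u)^2du\ll B^{3-2\delta+\e}.
$$
\end{theo}

\begin{proof}
Multiplying $H$ by a constant, we may assume that $H>1$ on $T(K)$. For
$\sigma>1$,
$$
\int_1^\infty\Delta_H(u)u^{-s-1}du=\frac{Z(s)}s-\int_1^\infty P_H(\log u)u^{-s}du .
$$
The last integral is a polynomial in $1/(s-1)$ without constant term. The left
side is holomorphic at $s=1$ by \ref{pointwise}. Let $\nu<\delta$. By case (c)
of \ref{continuation}, the left side continues holomorphically to
$\sigma\geq1-\nu+\e$ and is $O((1+|t|)^{\mu(\nu)-1+\e})$ there. Since
$\mu(\nu)<1/2$, it belongs to the Hardy space $H^2$ of this half-plane when
$\e$ is small. By the Paley--Wiener theorem,
$\int_1^\infty\Delta_H(u)^2u^{2\nu-3-2\e}du$ converges. Let $\nu$ tend to
$\delta$.
\end{proof}

For the lower bounds put $L_S=\prod_{v\in S}L_v$ and
$L^S=\bigoplus_{v\notin S}L_v$. On both groups define $\Pi(y)\in V^*$ by
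$\la m,\Pi(y)\ra=\sum_v\la m,y_v\ra$. For $x\in T(K)$ the product formula says
that $\Pi(\bar x_S)+\Pi(\bar x^S)=0$. Let $\Gamma$ be the kernel of
$T(K)\to L^S$, the group of $S$-units.

\begin{lem}\label{units}
If $S$ is large enough, then

{\rm(i)} the maps $T(K)\to L^S$ and $\Pi:Y\to V^*$ are surjective;

{\rm(ii)} the map $\Gamma\to L_S$ has finite kernel, and its image is discrete
and cocompact in the kernel of $\Pi$;

{\rm(iii)} the image of $\Gamma$ in $Y$ is dense.
\end{lem}

\begin{proof}
The surjectivity of $\Pi$ is clear. The rest of (i) and (ii) are the finiteness
of the class number and the unit theorem for tori \cite{ono}. For (iii) we use
the theorem of Waldschmidt, sharpened by Roy \cite{roy}, that for any number
field $E$ some finitely generated subgroup of $E^*$ is dense in
$(E\otimes_\Q\R)^*$. So a finitely generated subgroup of $T(E)$ is dense in
$T(E\otimes_\Q\R)$. The norm from $E$ to $K$ induces a surjection
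$T(E\otimes_\Q\R)\to Y$, since on $T_\infty$ it is the $[E:K]$-th power. Hence
a finitely generated subgroup of $T(K)$ has dense image in $Y$. For large $S$
it lies in $\Gamma$.
\end{proof}

\begin{theo}\label{optimal}
Assume that $E/\Q$ is abelian, or that GRH holds. For every $\e>0$ there is a
polyhedral height $H$, given by a continuous adelic metric, such that
$|\log(H_v/H_{\Sigma,v})|<\e$ for all $v$ and
$$
\limsup_{B\to\infty}B^{2\delta'-3}\int_1^B\Delta_H(u)^2du=\infty
\qquad\mbox{for all }\delta'>\delta .
$$
\end{theo}

\begin{proof}
We use condensation of singularities, in the manner of Banach and Steinhaus.
Take $S$ large enough for \ref{large} and \ref{units}, and let $S_f$ be its set
of finite places. Take $\psi=\sum_v\psi_v$ as in section 4, with $\rho=\e/2$.
Let ${\cal H}$ be the Banach space of pairs $(a,b)$, where $a\in Y$ and
$b=(b_v)_{v\in S_f}$ is a family of functions $b_v:L_v\to\R$ tending to $0$ at
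infinity. Put
$$
H_{a,b}(x)=e^{\psi(\bar x_\infty+a)}\prod_{v\in S_f}
e^{\p(\bar x_v)+b_v(\bar x_v)}\cdot H^S(x),\qquad
H^S=\prod_{v\notin S}H_{\Sigma,v}.
$$
This is a polyhedral height. Its metric is continuous, because it arises from
the canonical one by modifications which vanish on the boundary and by a
translation. It is within $\e$ of the canonical metric when $(a,b)$ is near
$0$.

For $\delta'\in(\delta,1)$ and $C>0$, let ${\cal F}(\delta',C)$ be the set of
$(a,b)$ for which $H_{a,b}$ satisfies the hypotheses of \ref{small}. This set
is closed. Indeed, convergence in ${\cal H}$ implies uniform convergence of
$\log H_{a,b}$, hence convergence of the counting functions almost everywhere,
and the polynomials $P$ form a compact set. By Baire's theorem, applied with
rational $\delta'$ and $C$, it suffices to show that ${\cal F}(\delta',C)$ has
empty interior. Suppose that it contains a product ${\cal U}\times{\cal U}'$ of
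non-empty open balls.

For $z\in L_S$ put $\phi_s(z)=e^{-s\psi(z_\infty)}$ if $z_v=0$ for all
$v\in S_f$, and $\phi_s(z)=0$ otherwise. The function
$$
{\cal Z}(s,z)=\sum_{x\in T(K)}\phi_s(z+\bar x_S)H^S(x)^{-s}\qquad(\sigma>1)
$$
is continuous and $\Gamma$-periodic in $z$. The zeta-function of $H_{a,b}$
equals
$$
\sum_{y\in\prod_{v\in S_f}L_v}{\cal Z}\big(s,(a,-y)\big)
\prod_{v\in S_f}e^{-s(\p(y_v)+b_v(y_v))}.
$$
Fix $y$ and $b\in{\cal U}'$. Take the mixed difference of this expression with
respect to the variables $b_v(y_v)$, $v\in S_f$, with a small step $h>0$. The
result is ${\cal Z}(s,(a,-y))$ multiplied by
$$
\prod_{v\in S_f}(e^{-hs}-1)\,e^{-s(\p(y_v)+b_v(y_v))} .
$$
This factor has no zeros for $\sigma>0$ and is bounded below for
$1-\delta\leq\sigma\leq2$. By \ref{small}, ${\cal Z}(\cdot,z)$ is
$\delta'$-small, uniformly for $z\in{\cal U}\times\{-y\}$. By
\ref{units}(iii), the $\Gamma$-translates of these open sets cover $L_S$. So
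${\cal Z}(\cdot,z)$ is $\delta'$-small uniformly for $z$ in any compact set. By
Vitali's theorem, its continuation is continuous in $z$.

Let $g\in C_c^\infty(V^*)$ and $g_s(u)=g(u)e^{(s-1)\la m_0,u\ra}$. By
\ref{units}(ii), the function $g_s\circ\Pi$ has compact support in
$L_S/\Gamma$. Therefore
$$
\int_{L_S/\Gamma}g_s(\Pi(z))\,{\cal Z}(s,z)\,dz
$$
is $\delta'$-small. We unfold this integral, using $T(K)/\Gamma=L^S$ and the
product formula. Up to a positive constant it equals
$$
\sum_{y\in L^S}H^S(y)^{-s}\int_Yg_s\big(\Pi(z)+\Pi(y)\big)e^{-s\psi(z)}dz .
$$
Now $g_s(u)$ is a constant multiple of
$\int\hat g(\xi)e^{-\la\xi-(s-1)m_0,u\ra}d\xi$. So the last expression is a
non-zero constant multiple of $W_g(s)$. Thus $W_g$ is $\delta'$-small for all
$g$, contrary to \ref{large}.
\end{proof}

\begin{coro}{\rm
Under GRH, $1/(2\kappa)$ is the largest pointwise saving for polyhedral heights
that depends only on the fan with its Galois action. Indeed, $\kappa$ does not
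change when $K$ is replaced by an extension linearly disjoint from $E$, while
$\delta\to1/(2\kappa)$ as $D\to\infty$, by \ref{kappa}. For split tori, taking
$K$ cyclotomic shows unconditionally that no larger saving of this kind
exists.}
\end{coro}

\begin{theo}\label{jumps}
For every $\P_\Sigma$ there is a polyhedral height $H$, given by a continuous
adelic metric, such that $\N_H$ has jumps of size
$\gg B^{1-1/\kappa}(\log B)^{-d}$ at arbitrarily large $B$. In particular,
$\Delta_H(B)=\Omega(B^{1-1/\kappa}(\log B)^{-d})$.
\end{theo}

\begin{proof}
By \ref{kappa}, there is an equality $\bar e_j+\sum_{i\in I}b_i\bar e_i=0$ with
independent $\bar e_i$, $b_i>0$ and $1+\sum_{i\in I}b_i=\kappa$. Put $b_j=1$.
Choose $m\in V$ with $\la m,e_i\ra=1$ for $i\in I$. Then
$\la m,e_j\ra=1-\kappa$. Take $S$ as in \ref{units}.

Let $X$ be large. For $i\in I\cup\{j\}$ choose distinct places $v_i\notin S$,
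split completely in $E$, with $X^{b_i}<q_{v_i}\leq2X^{b_i}$. Let $y\in L^S$
have components $(\log q_{v_i})e_i$ at these places and $0$ elsewhere. Then
$\Pi(y)=O(1)$. By \ref{units}(i) and (ii), there is $x\in T(K)$ with
$\bar x^S=y$ and with $\bar x_S$ in a compact set $\prod_{v\in S}C_v$
independent of all choices.

For finite $v\in S$ modify $H_{\Sigma,v}$ above $C_v$ so that
$H_v(x)=e^{\la m,\bar x\ra}$ there. For archimedean $v$ achieve the same by
(\ref{psi}) with $\omega=1$ and $\rho$ large. By the product formula, all our
points satisfy
$$
H(x)=\prod_{i\in I\cup\{j\}}q_{v_i}^{1-\la m,e_i\ra}=q_{v_j}^\kappa\asymp X^\kappa .
$$
Fix $v_j$. By the prime ideal theorem for $E$, there are
$\gg X^{\kappa-1}(\log X)^{-d}$ choices of the other places, and they give
distinct points of the same height.
\end{proof}

\begin{rem}{\rm
The preprint \cite{openai} proves that Dirichlet $L$-functions have no zeros in
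$\sigma>7/8$. For split tori over $\Q$ this is RH$(7/8)$. With this result,
Theorems \ref{pointwise} and \ref{jumps} place the best pointwise saving for
polyhedral heights on such varieties between $1/(8\kappa)$ and $1/\kappa$.
Nothing else in this paper depends on \cite{openai}.}
\end{rem}

\begin{rem}\label{necessary}{\rm
The conclusion of Theorem \ref{meansquare} for $K=\Q$, $d=1$ implies the
Riemann hypothesis. Let $q$ be a positive definite integral binary quadratic
form. Then $T=\{q\neq0\}\subset\P^1$ is an anisotropic torus with $T(\R)$
compact, and $\delta=3/4$. The height $H(x_0:x_1)=q(x_0,x_1)$, for coprime
$x_0,x_1$, is polyhedral. Its zeta-function is $\zeta_q(s)/(2\zeta(2s))$, where
$\zeta_q$ is Epstein's zeta-function. The mean square estimate makes this
quotient holomorphic for $\sigma>1/4$, $s\neq1$.

Suppose that $\zeta(2s_0)=0$ with $1/4<\Re s_0<1/2$. Then $\zeta_q(s_0)=0$ for
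all such $q$. By continuity, the continuation of
$\sum'(\Im z)^s|x_0z+x_1|^{-2s}$ vanishes at $s_0$ for all $z$ in the upper
half-plane. But its constant Fourier coefficient at $s_0$ is
$$
2\sqrt\pi\,\frac{\Gamma(s_0-1/2)}{\Gamma(s_0)}\,\zeta(2s_0-1)(\Im z)^{1-s_0},
$$
which is not zero.}
\end{rem}

\begin{thebibliography}{99}

\bibitem{barvinok} A. Barvinok, {\em Integer points in polyhedra}, European
Math. Soc., Z\"urich, 2008.

\bibitem{BT95} V. V. Batyrev and Yu. Tschinkel, {\em Rational points of bounded
height on compactifications of anisotropic tori}, Internat. Math. Res. Notices
(1995), 591--635.

\bibitem{BT98} V. V. Batyrev and Yu. Tschinkel, {\em Manin's conjecture for
toric varieties}, J. Algebraic Geom. {\bf 7} (1998), 15--53.

\bibitem{breteche} R. de la Bret\`eche, {\em Compter des points d'une
vari\'et\'e torique}, J. Number Theory {\bf 87} (2001), 315--331.

\bibitem{BS} R. de la Bret\`eche and P. Swinnerton-Dyer, {\em Fonction z\^eta
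des hauteurs associ\'ee \`a une certaine surface cubique}, Bull. Soc. Math.
France {\bf 135} (2007), 65--92.

\bibitem{BV} M. Brion and M. Vergne, {\em Arrangement of hyperplanes. I.
Rational functions and Jeffrey--Kirwan residue}, Ann. Sci. \'Ecole Norm. Sup.
{\bf 32} (1999), 715--741.

\bibitem{CLT} A. Chambert-Loir and Yu. Tschinkel, {\em Fonctions z\^eta des
hauteurs des espaces fibr\'es}, in: Rational points on algebraic varieties,
Progr. Math. {\bf 199}, Birkh\"auser, 2001, 71--115.

\bibitem{essouabri} D. Essouabri, {\em Manin's conjecture on toric varieties
with different heights}, arXiv:0711.1520.

\bibitem{FMT} J. Franke, Yu. I. Manin and Yu. Tschinkel, {\em Rational points
of bounded height on Fano varieties}, Invent. Math. {\bf 95} (1989), 421--435.

\bibitem{huang} Z. Huang, {\em Equidistribution of rational points and the
geometric sieve for toric varieties}, arXiv:2111.01509.

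\bibitem{IK} H. Iwaniec and E. Kowalski, {\em Analytic number theory}, Amer.
Math. Soc., Providence, 2004.

\bibitem{montgomery} H. L. Montgomery, {\em Topics in multiplicative number
theory}, Lecture Notes in Math. {\bf 227}, Springer, 1971.

\bibitem{ono} T. Ono, {\em Arithmetic of algebraic tori}, Ann. of Math.
{\bf 74} (1961), 101--139.

\bibitem{openai} OpenAI, {\em The quasi-Riemann hypothesis: a zero-free
half-plane $\Re s>7/8$}, preprint, 2026, github.com/openai/math.

\bibitem{peyre} E. Peyre, {\em Hauteurs et mesures de Tamagawa sur les
vari\'et\'es de Fano}, Duke Math. J. {\bf 79} (1995), 101--218.

\bibitem{PS} M. Pieropan and D. Schindler, {\em Hyperbola method on toric
varieties}, J. \'Ec. polytech. Math. {\bf 11} (2024), 107--157.

\bibitem{rademacher} H. Rademacher, {\em On the Phragm\'en--Lindel\"of theorem
and some applications}, Math. Z. {\bf 72} (1959), 192--204.

\bibitem{roy} D. Roy, {\em Simultaneous approximation in number fields},
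Invent. Math. {\bf 109} (1992), 547--556.

\bibitem{salberger} P. Salberger, {\em Tamagawa measures on universal torsors
and points of bounded height on Fano varieties}, Ast\'erisque {\bf 251} (1998),
91--258.

\bibitem{santens} T. Santens, {\em Manin's conjecture for integral points on
toric varieties}, arXiv:2312.13914.

\bibitem{schanuel} S. H. Schanuel, {\em Heights in number fields}, Bull. Soc.
Math. France {\bf 107} (1979), 433--449.

\bibitem{TTT} R. Takloo-Bighash, S. Tanimoto and Yu. Tschinkel, {\em Manin's
conjecture for equivariant compactifications of algebraic groups and
homogeneous spaces}, arXiv:2612.37749.

\bibitem{titchmarsh} E. C. Titchmarsh, {\em The theory of the Riemann
zeta-function}, 2nd ed., Oxford Univ. Press, 1986.

\end{thebibliography}

\end{document}
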